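\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\T}{\mathcal T}
\newcommand{\R}{\mathcal R}
\newcommand{\N}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{center}\Large\bf Late time radiation from extremal black holes\\ formed by collapse\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The radiation of a charged scalar field from a body that collapses to an extreme Kerr-Newman black hole is determined without geometrical optics and without any symmetry of the collapse. Take any Hadamard state with no incoming radiation, and any frequency band that avoids the thresholds. We prove that the counting rate at infinity, summed over all partial waves, tends to the spontaneous superradiant rate faster than any power of time, and that the radiation becomes Gaussian at the same speed. For the Reissner-Nordstr\"om hole we then evaluate the total rate as the charge $e$ of the field decreases to its mass $m$. It vanishes as $(e-m)^{5/2}$, with an explicit coefficient.
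\end{abstract}

\section{The mode equations}

As was argued in \cite{vanzo} (see also \cite{gibbons,staro,unruh}), a body that collapses to an extreme black hole should end by radiating in the superradiant modes and in no others. We shall prove this with an error estimate, in statement (C) below, and then find how the emission switches off, in statement (E). All we need of the geometry is the exterior of the body. Let $G=c=\hbar=1$, $M^2=a^2+Q^2$, $x=r-M$ and $\varrho^2=r^2+a^2\cos^2\theta$. In ingoing coordinates the inverse metric and the potential are
\begin{equation}\label{metric}
\begin{split}
&\varrho^2g^{-1}=x^2\partial_r^2+2\big[(r^2+a^2)\partial_v+a\partial_\psi\big]\partial_r+\partial_\theta^2+\Big(a\sin\theta\,\partial_v+\frac{\partial_\psi}{\sin\theta}\Big)^2,\\
&A=-Qr\varrho^{-2}(dv-a\sin^2\theta\,d\psi).
\end{split}
\end{equation}
They are smooth across the future horizon $x=0$. The Boyer-Lindquist time is $t=v-x-2M\log x+(M^2+a^2)/x$. We also fix a time $\tau$, differing from $v$ by a smooth function of $r$, which has spacelike level surfaces and equals $t$ for large $r$. The field equation is
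\[
P\phi\equiv g^{ab}(\nabla_a-ieA_a)(\nabla_b-ieA_b)\phi-m^2\phi=0 .
\]
We discuss particles only, since antiparticles are obtained by changing the sign of $e$.

For a frequency $\om>m$ and an azimuthal number $n$, put
\[
p=\sqrt{\om^2-m^2},\qquad b=2M\om-eQ,
\]
\[
k=(M^2+a^2)(\om-\om_n),\qquad \om_n=\frac{an+eQM}{M^2+a^2}.
\]
The mode is superradiant when $k<0$. Let $j=(l,n)$, and let $Y_j\propto e^{in\psi}$ be the normalized eigenfunctions of $-\Delta_{S^2}-a^2p^2\cos^2\theta$, with eigenvalues $E_j$. The separation constant $\lambda=E_j-2an\om+a^2\om^2$ is non negative, because it is an eigenvalue of an angular operator with potential $(a\om\sin\theta-n/\sin\theta)^2+a^2m^2\cos^2\theta$. The function
\begin{equation}\label{mode}
F_{j\om}=(4\pi x)^{-1/2}\,e^{-i\om v+i(\om x+b\log x-k/x)}\,Y_j\,w
\end{equation}
solves the field equation provided that
\begin{equation}\label{radial}
w''=Vw,\qquad V=\nu^2-s^2-2\alpha s-z^2-2\beta z,\qquad s=px,\quad z=\frac{|k|}{x}.
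\end{equation}
Here a prime is the derivative with respect to $y=\log x$, and
\begin{equation}\label{param}
\alpha=\frac{\om b-m^2M}{p},\qquad \beta=b\sgn k,\qquad \nu^2=\lambda+\tfrac14+m^2M^2-b^2-2\om k .
\end{equation}
The horizon and infinity enter Eq.~(\ref{radial}) symmetrically. We write $q=sz=p|k|$.

For $k\neq0$ the outgoing solutions at the two ends are defined by
\begin{equation}\label{jost}
\begin{split}
&w_\infty\simeq s^{-1/2}e^{i(s+\alpha\log s)}\qquad (x\to\infty),\\
&w_H\simeq z^{-1/2}e^{-i\sgn k\,(z+\beta\log z)}\qquad (x\to0).
\end{split}
\end{equation}
They are constructed by Volterra iteration \cite[Ch.~7]{olver}. They are holomorphic in $x$ and in the parameters, and Eq.~(\ref{jost}) holds, and may be differentiated, for $|\arg x|\le\pi/2$. When $x$ or $\om$ is complex, $\bar w_\infty$ and $\bar w_H$ denote the continuations from real values. The flux $\mathrm{Im}(\bar ww')$ is $1$ for $w_\infty$ and $\sgn k$ for $w_H$. With $W=w_H\bar w_\infty'-w_H'\bar w_\infty$, the transmission and reflection amplitudes are given by
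\begin{equation}\label{out}
\T w_H=w_\infty+\R\,\bar w_\infty,\qquad \T=-\frac{2i}{W},\qquad |\R|^2=1-\sgn k\,|\T|^2 .
\end{equation}
From now on we take $w=\T w_H$ in Eq.~(\ref{mode}). This mode has unit outgoing amplitude at infinity and sends nothing into the hole. We also define
\begin{equation}\label{occ}
\N_j(\om)=|\R|^2-1=|\T|^2\quad(k<0),\qquad \N_j(\om)=0\quad(k>0).
\end{equation}
These definitions make sense because of the following fact.

\medskip\noindent{\bf (A)} {\it $W\neq0$ whenever $\om>m$ and $k\neq0$.}\medskip

For massless fields on the extreme Kerr and Reissner-Nordstr\"om holes this is proved in \cite{costa,gajic} by an integral transformation. A rotation of the contour gives the general case. If $W=0$, then $w=w_\infty$ is a multiple of $\bar w_H$. For $k>0$ their fluxes have opposite signs, so this is impossible. For $k<0$, Eq.~(\ref{jost}) shows that $w$ decays at both ends of the ray $\arg x=\pi/2$, on which
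\begin{equation}\label{ray}
V=\nu^2+|s|^2+|z|^2-2i\big(\alpha|s|+b|z|\big).
\end{equation}
Hence $\int(|w'|^2+V|w|^2)\,dy=0$ along the ray. If $|b|\le mM$, then $\nu^2>0$ by Eq.~(\ref{param}), and the real part of the integral is positive. If $|b|>mM$, then $\alpha$ has the sign of $b$, and the imaginary part cannot vanish. This proves (A).

To sum over partial waves we need to know that high multipoles do not reach the hole. Let $I\subset(m,\infty)$ be a compact set containing none of the $\om_n$. The symbol $\ep_l$ will stand for any bound of the form $C^{l+1}(l+1)^{-l}$. Here and below $C$ is independent of $j$, but may change from line to line and depend on the number of derivatives taken.

\medskip\noindent{\bf (B)} {\it Write $\T w_H=x^{1/2}e^{i(b\log x-k/x)}U_j(\om,x)$ and fix $x_2>0$. For $\om\in I$, $0<x\le x_2$ and all orders $\mu,\mu'$,}
\begin{equation}\label{bound}
|\T|\le\ep_l,\qquad |\partial_\om^{\mu}(x\partial_x)^{\mu'}U_j|\le\ep_l .
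\end{equation}

For each single $j$ this follows from (A) and Cauchy's estimates, so let $L=l+\frac12$ be large. We allow $\om$ to vary in a small fixed complex neighbourhood of $I$ and $x$ in a small sector, continuing $|k|$ as $\pm k$, so that $|\arg s|,|\arg z|\le\pi/4$. For fixed $n$ the spherical eigenvalues near $l(l+1)$ are separated by at least $2l$, and the perturbation $a^2p^2\cos^2\theta$ is bounded. Therefore $E_j$ and $Y_j$ are holomorphic in the neighbourhood, $E_j=l(l+1)+O(1)$, and every derivative of $Y_j$ is bounded by a power of $l$ \cite{kato}. The terms in $n$ cancel in $\nu^2$, so that
\[
\nu^2=L^2+O(1),\qquad |\alpha|+|\beta|\le C,\qquad C^{-1}\le|k|\le CL .
\]
In particular $\Lambda=L^2/|q|$ lies between $L/C$ and $CL^2$.

For $|z|\ge L/4$ the function $f=z^{1/2}w$ obeys
\[
f_{zz}+\big[1+2\beta/z+O(L^2/|z|^2)\big]f=0 .
\]
Iterate the Volterra equation along the vertical ray on which the exponential in Eq.~(\ref{jost}) decays. The kernel is bounded, so the ratio of $w_H$ to its asymptotic form, and the derivative of this ratio, are at most $C\exp(CL^2/|z|)\le C^L$. The same holds for $w_\infty$ and $\bar w_\infty$ when $|s|\ge L/4$.

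Between these two regions lies the barrier $|s|,|z|\le L/4$. It has length $\log(\Lambda/16)$ in $y$, and on it
\begin{equation}\label{small}
\int|V-L^2|\,dy\le CL^2 .
\end{equation}
For any solution, $\mathcal E=|w'|^2+L^2|w|^2$ satisfies $\mathcal E'\le L^{-1}|V+L^2|\,\mathcal E$. With Eq.~(\ref{small}) this gives
\begin{equation}\label{upper}
|w_H|+|w_H'|\le C^L(L/|z|)^L\quad\text{on the barrier},\qquad |W|\le C^L\Lambda^L .
\end{equation}

For real $\om$ and $x$ there is a matching lower bound on $W$. Let $w$ be the real solution with $w=1$, $w'=L$ at the inner edge of the barrier. Since $V>0$ on the barrier, $\zeta=w'/w$ stays positive, and
\[
(L-\zeta)'=L^2-V-(L+\zeta)(L-\zeta).
\]
Thus $\int|L-\zeta|\,dy\le L^{-1}\int|V-L^2|\,dy\le CL$, and $w\ge C^{-L}\Lambda^L$ at the outer edge. On the other hand $w=\mathrm{Re}(\gamma w_H)$ with $|\gamma|\le C^L$, as one sees by taking Wronskians at the inner edge. By Eq.~(\ref{out}) and $|\R|\le1+|\T|$, it follows that $w\le C^L(1+2/|\T|)$ at the outer edge. Since $\Lambda\to\infty$, we conclude that
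\begin{equation}\label{lower}
|\T|=2/|W|\le C^L\Lambda^{-L}.
\end{equation}

By Eq.~(\ref{upper}) and Cauchy's estimates, each $\om$-derivative of $W$ is at most $C^L\Lambda^L$ on $I$. So each $\om$-derivative of $\T$ also obeys the bound (\ref{lower}). In the same way each derivative of $U_j/\T$ occurring in (B) is at most $C^L(L/|k|)^L$ for $x\le x_2$. The product of the two bounds is $C^L(p/L)^L$, which proves (B).

\section{Quantum theory}

We take $\tau=0$ to be a Cauchy surface reached after the body has fallen through the horizon, so that Eq.~(\ref{metric}) holds in a neighbourhood of the region $\tau\ge0$, $x\ge0$. Let $(F,F')$ be the Klein-Gordon product on this surface, antilinear in $F$. The field obeys
\[
[(F,\phi),(F',\phi)^\dagger]=(F,F'),\qquad [(F,\phi),(F',\phi)]=0 .
\]
The state is a unit vector $\Om$ in a regular representation of the corresponding Weyl relations, such that $\phi\Om$ and $\phi^\dagger\Om$ are vector valued distributions. It need not be Gaussian. The whole previous history enters through two assumptions.

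\begin{itemize}
\item[(i)] {\it Regularity.} Near the horizon, the wave front sets of $\phi\Om$ and $\phi^\dagger\Om$ contain only covectors that are positive on future timelike vectors.
\item[(ii)] {\it No incoming radiation.} For large $r$, the two point functions of the Cauchy data at $\tau=0$ are those of the ground state $\Om_0$ of a field $\phi_0$ on a stationary spacetime with the same far region. Thus $\phi_0(t)=e^{iHt}\phi_0(0)e^{-iHt}$, with $H\ge0$ and $H\Om_0=0$. The norms of $(F,\phi_0)\Om_0$ and $(F,\phi_0)^\dagger\Om_0$ are bounded by a Schwartz seminorm of the data of $F$.
\end{itemize}

Every Hadamard state satisfies (i) \cite{radz,svw}. For an example of both conditions, let a smooth body be stationary until some finite time, with $\partial_t$ uniformly timelike and with the field energy equivalent to the squared $H^1\times L^2$ norm. For $m>0$ this holds if the body is sufficiently extended. The ground state then exists and obeys the bound in (ii) \cite{kay}, and it is Hadamard \cite{sv}. During any subsequent smooth collapse the Hadamard property is preserved, and (ii) follows from causality. The same is true of any Hadamard state that initially differs from the ground state in a bounded region.

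Given finitely many smooth profiles $f_j$ supported in $I$, we form the packet and its annihilation operator,
\begin{equation}
F=\sum_j\int f_j(\om)F_{j\om}\,d\om,\qquad c(f)=(F,\phi).
\end{equation}
Near the horizon $F_{j\om}$ contains the factor $e^{-2ik/x}$, and $k$ is linear in $\om$. Integration by parts in $\om$ and (B) then show that $F$ and its derivatives are $O\big((1+\tau+1/x)^{-N}\big)$ for every $N$, when $\tau\ge0$ and $x$ is bounded. So $F$, extended by zero, is a smooth solution across the horizon. At large $r$ the same argument shows that its data are rapidly decreasing, with Schwartz seminorms that grow at most polynomially in time. Hence $c(f)\Om$ and $c(f)^\dagger\Om$ are defined by (ii).

In the far future $F$ consists of the outgoing wave alone, and computing its flux through a distant sphere gives $(F,F)=\sum_j\int|f_j|^2d\om$. Thus $c(f)$ annihilates a particle that reaches infinity with profile $f$.

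A detector is described by a smooth filter $\chi$ supported in $I$. We write $c_j(u)$ for $c(f)$ when $f$ has the single component
\begin{equation}\label{pulse}
f_j(\om)=(2\pi)^{-1/2}\chi(\om)e^{i\om u}.
\end{equation}
Then $\langle c_j(u)^\dagger c_j(u)\rangle$ is the counting rate in the partial wave $j$ at the arrival time $u$. Our main result is the following.

\medskip\noindent{\bf (C)} {\it Assume (i) and (ii). For every $N$, as $u\to\infty$,
\begin{equation}\label{rate}
\sum_j(l+1)^N\Big|\langle c_j(u)^\dagger c_j(u)\rangle-\frac1{2\pi}\int|\chi|^2\N_j\,d\om\Big|=O(u^{-N}).
\end{equation}
Moreover, let $f_j=(2\pi)^{-1/2}\chi(\om)\int g_j(u')e^{i\om u'}du'$, where finitely many $g_j\in C_0^\infty(u,\infty)$ are non zero and $\sum_j\int|g_j|^2du'\le1$. Then
\begin{equation}\label{gauss}
\big\langle e^{i(c(f)+c(f)^\dagger)}\big\rangle=\exp\Big[-\sum_j\int\big(\N_j+\tfrac12\big)|f_j|^2d\om\Big]+O(u^{-N}),
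\end{equation}
uniformly in $g$, whatever its duration and however many partial waves it contains.}\medskip

To prove it we split the packet into a near and a far part, as Fredenhagen and Haag did for the Schwarzschild hole \cite{fh}. Choose $x_1$ so large that (ii) applies and $\tau=t$ for $x\ge x_1$. Let $\rho(x)$ be smooth, equal to one for $x\le x_1$ and to zero for $x\ge x_1+1$. Write $F=F^++F^-$, where $F^\pm$ contains the frequencies with $\pm k>0$, and put
\[
G=\rho F^-,\qquad F-G=\rho F^++(1-\rho)F .
\]
We shall see that $(F-G,\phi)$ acts on the state as an annihilation operator, and $(G,\phi)$ as a creation operator. Precisely, for the packet (\ref{pulse}) and $u\ge1$,
\begin{equation}\label{key}
\|(F-G,\phi)\Om\|+\|(G,\phi)^\dagger\Om\|\le\ep_l\,u^{-N}.
\end{equation}

The near part is controlled by the next statement, which takes the place of the holomorphy argument of \cite{vanzo}.

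\medskip\noindent{\bf (D)} {\it Let $\Phi$ be $\phi\Om$ or $\phi^\dagger\Om$, and let $\kappa\ge\kappa_0>0$. Let $h=e^{i\kappa/x}\gamma$ for $x>0$ and $h=0$ for $x\le0$, with support in a fixed compact set. Suppose that $\gamma$ is $O(x^{-d})$, together with all its derivatives by $x\partial_x$ and by the other three coordinates. Then $\Phi(h)$ exists as the limit obtained by removing a smooth cutoff at $x\sim x_0\to0$. Its norm is at most a power of $1+\kappa$ times a finite sum of the bounds on $\gamma$.}\medskip

Away from the horizon this only says that $\Phi$ has finite order. At the horizon we localize in a small coordinate patch. There $dx$ is negative on future timelike vectors. By (i), the Fourier transform $\hat\Phi(\xi)$, which is polynomially bounded, therefore decays rapidly in some cone $\xi_x>C|\xi_\perp|$. We have
\[
\Phi(h)=(2\pi)^{-4}\int\hat\Phi(\xi)\,\hat h(-\xi)\,d\xi ,
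\]
and integration by parts in the transverse variables gives $\hat h(-\xi)$ any inverse power of $1+|\xi_\perp|$.

If $\xi_x\le0$, the phase $\kappa/x+\xi_xx$ is nowhere stationary. Each integration by parts in $x$ gains a factor $x/(\kappa+|\xi_x|x^2)$, which is smaller than both $x/\kappa$ and $(\kappa|\xi_x|)^{-1/2}$. So $\hat h(-\xi)$ decays rapidly. If $\xi_x>0$, we integrate by parts against $e^{i\kappa/x}$ alone. Each step gains a factor $x$ and costs a factor $1+\xi_x$, so that, for integer $d$,
\[
|\hat h(-\xi)|\le C(1+\xi_x)^{d+1}(1+|\xi_\perp|)^{-N}.
\]
This is polynomially bounded inside the cone and rapidly decreasing outside it. All these bounds are uniform in $x_0$, since a function of $x/x_0$ that is constant outside a compact subset of $(0,\infty)$ has uniformly bounded derivatives by $x\partial_x$. They also leave a spare power of $x$, so dominated convergence proves (D).

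Now let $\eta(\tau)$ rise from $0$ to $1$ in a short interval of positive times, and let $\tilde F$ be the solution with the Cauchy data of $\rho F^\pm$. By Green's identity, $(\rho F^\pm,\phi)$ equals the field smeared with the complex conjugate of $[P,\eta]\tilde F$, up to a constant phase. In this interval $\tilde F-\rho F^\pm$ is the solution with zero data and source $-[P,\rho]F^\pm$. It is supported in a compact set away from the horizon, and energy estimates bound its derivatives by those of the source. Consequently
\[
[P,\eta]\tilde F=\int_{\pm k>0} f_j(\om)\,h_\om\,d\om ,
\]
where $h_\om$ is the sum of a smooth function and of $e^{-2ik/x}$ times an amplitude of the kind allowed in (D). Derivatives in $\om$ only increase $d$, and by (B) all the bounds involved are $\ep_l$.

For $k>0$ statement (D) applies to $\bar h_\om$, and for $k<0$ it applies to $h_\om$, in both cases with $\kappa=2|k|\le C(l+1)$. The cutoff can be removed after the $\om$ integration as well, because the packet vanishes to infinite order at $x=0$. Hence
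\begin{equation}\label{near}
(\rho F^+,\phi)\Om=\int_{k>0}\bar f_j\,X_+(\om)\,d\om,\qquad (\rho F^-,\phi)^\dagger\Om=\int_{k<0} f_j\,X_-(\om)\,d\om ,
\end{equation}
with smooth vector functions $X_\pm$, each derivative of which is bounded by $\ep_l$.

For the far part, (ii) allows us to compute the norm in the stationary spacetime. Let $\K$ be the antilinear map that sends Cauchy data $D$ to $(D,\phi_0)\Om_0$. Let $D(t)$ be the data of $(1-\rho)F$ at time $t$, and put $\Psi(t)=e^{iHt}\K D(t)$. This is the product of $(1-\rho)F$ with $\phi_0\Om_0$ at time $t$. By Green's identity its derivative involves only $[P,\rho]F$, so that
\[
\frac{d\Psi}{dt}=\int\bar f_j(\om)\,e^{i(H+\om)t}\,\K J_\om\,d\om .
\]
The data $J_\om$ are supported in $x_1\le x\le x_1+1$, and by (B) each of their derivatives is bounded by $\ep_l$. It follows that
\begin{equation}\label{far}
\Psi(t)=-i\int\bar f_j(\om)\,e^{i(H+\om)t}(H+\om)^{-1}\K J_\om\,d\om .
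\end{equation}
Indeed the two sides differ by a constant. Since $H\ge0$, both are tempered functions of $t$ containing only factors $e^{iEt}$ with $E\ge\min I>0$, so the constant is zero. The vector $(H+\om)^{-1}\K J_\om$ is smooth in $\om$, with derivatives bounded by $\ep_l$. Inserting Eq.~(\ref{pulse}) in Eq.~(\ref{near}) and in Eq.~(\ref{far}) at $t=0$, and integrating by parts $N$ times, we obtain Eq.~(\ref{key}).

It remains to compute two commutators. The product of two packets, restricted to $x<x_1$, tends to zero as $\tau\to\infty$, and nothing crosses the horizon. Its value at $\tau=0$ is therefore the flux through $x=x_1$ during $\tau>0$. By Plancherel's theorem, the flux during all times is $\sum_j\int\sgn k\,|\T|^2\bar f_jf'_j\,d\om$. The flux during $\tau<0$, and the contribution of the layer $x_1\le x\le x_1+1$ at $\tau=0$, involve the packets only in this layer and for $\tau\le0$. There, by (B), the packet (\ref{pulse}) and its derivatives are at most $\ep_l(u+|\tau|)^{-N}$. Thus
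\begin{equation}\label{comm}
(G,G),\ (F,G)=-\sum_j\int\N_j|f_j|^2d\om+O(\ep_lu^{-N}).
\end{equation}
The commutation relations give
\[
\|(G,\phi)\Om\|^2=\|(G,\phi)^\dagger\Om\|^2-(G,G).
\]
Combining this with Eqs.~(\ref{key}) and (\ref{comm}), and using $\N_j\le\ep_l^2$, we find
\[
\|c_j(u)\Om\|^2=\frac1{2\pi}\int|\chi|^2\N_j\,d\om+O(\ep_lu^{-N}).
\]
The sum of $(l+1)^N\ep_l$ over $j$ converges, and Eq.~(\ref{rate}) follows.

The packet in Eq.~(\ref{gauss}) is a superposition of packets (\ref{pulse}) with arrival times $u'>u$. By the Schwarz inequality in $j$ and $u'$, Eqs.~(\ref{key}) and (\ref{comm}) hold for it with errors $O(u^{-N})$ independent of $g$. Put $Z=(F-G,\phi)+(G,\phi)^\dagger$. Then $S=c(f)+c(f)^\dagger$ equals $Z+Z^\dagger$, $\|Z\Om\|=O(u^{-N})$, and
\[
\sigma\equiv[Z,Z^\dagger]=(F,F)-2\,\mathrm{Re}\,(F,G)=\sum_j\int(1+2\N_j)|f_j|^2d\om+O(u^{-N}).
\]
For real $\vartheta$ the Weyl relations give $Ze^{i\vartheta S}=e^{i\vartheta S}(Z+i\vartheta\sigma)$, whence
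\[
\Big|\frac{d}{d\vartheta}\langle e^{i\vartheta S}\rangle+\vartheta\sigma\langle e^{i\vartheta S}\rangle\Big|\le2\|Z\Om\| .
\]
Integration from $0$ to $1$ yields Eq.~(\ref{gauss}). Strictly, this last computation is made with $F$ cut off at a large radius, and the cutoff is removed by means of (ii). This completes the proof of (C).

If we now let $|\chi|^2$ increase to $1$ or to $\om$ away from the thresholds, the limiting rate in Eq.~(\ref{rate}) becomes the particle flux or the luminosity,
\begin{equation}\label{lum}
\Gamma=\frac1{2\pi}\sum_j\int_m^\infty\N_j\,d\om,\qquad \mathcal L=\frac1{2\pi}\sum_j\int_m^\infty\N_j\,\om\,d\om .
\end{equation}
These are the expressions of \cite{vanzo,gibbons,staro,unruh}. What (C) adds is that a collapse does produce them, with a remainder that is controlled for all partial waves together, and that the full statistics of the radiation forget the initial state. No decay of general solutions has been used. In particular the growing bound states of a massive field around a rotating hole \cite{detw} do not affect the result.

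The closest earlier results are the following. Liberati, Rothman and Sonego \cite{lrs} showed that an incipient extreme hole does create neutral particles, with a non thermal spectrum. Gao \cite{gao} found that their number in a late wave packet falls faster than any power of time, and this was extended to the non superradiant modes of a massless charged field in \cite{zcg}. These calculations treat one partial wave in a spherical collapse by geometrical optics. Alford \cite{alford} gave a rigorous treatment of the neutral massless field in spherical collapse, including the extreme case, with an inverse power error. The theorems of Bachelot \cite{bachelot} for scalars and of H\"afner \cite{hafner} for fermions concern non extreme holes and fields without superradiance. We know of no earlier proof that covers superradiant bosons.

\section{The threshold $e=m$}

Let now $a=0$, $Q=M$, $m>0$ and $e\ge0$. Then $k=M^2(\om-e)$, so there is no steady emission for $e\le m$, while for $e>m$ particles are emitted in the band $m<\om<e$. The vanishing at $e=m$ was noted in \cite{vanzo}, and the switching off of the semiclassical Schwinger rate was studied in \cite{ls}. The evaluations of the rate in \cite{ls,bipu,rakic} are designed for large holes. Close to threshold, at fixed $M$, the emitted wavelength exceeds the size of the hole and the law is as follows.

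\medskip\noindent{\bf (E)} {\it As $e$ decreases to $m$, with $m$ and $M$ fixed,
\begin{equation}\label{law}
\Gamma\simeq\frac{16\sqrt2}{15}\,\frac{m^{3/2}M^3}{\exp(2\pi mM)-1}\,(e-m)^{5/2},
\end{equation}
\begin{equation}\label{drift}
\mathcal L\simeq m\Gamma,\qquad e\Gamma-\mathcal L\simeq\frac47\,(e-m)\,\Gamma ,
\end{equation}
where $\simeq$ means that the ratio of the two sides tends to one.}\medskip

We first bound $\N_j$ in any superradiant mode with $\nu>0$. On the ray of Eq.~(\ref{ray}) the real part of $V$ is positive. So $w_\infty$, which decays at infinity, has no zeros there, and
\[
|w_\infty|''\ge(\mathrm{Re}\,V)\,|w_\infty|\ge(\nu^2+|s|^2)\,|w_\infty| .
\]
The Bessel function $K=K_\nu(|s|)$ satisfies $K''=(\nu^2+|s|^2)K$. Hence $|w_\infty|'K-|w_\infty|K'$ is increasing, and since it tends to zero it is non positive. The ratio $|w_\infty|/K$ therefore decreases to the limit given by Eq.~(\ref{jost}). Using also $K'/K\le-\nu$, we get
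\[
|w_\infty|\ge\sqrt{2/\pi}\;e^{-\pi\alpha/2}K_\nu(|s|),\qquad \mathrm{Re}\,(w_\infty'/w_\infty)\le-\nu .
\]
The same argument at the other end gives
\[
|\bar w_H|\ge\sqrt{2/\pi}\;e^{\pi b/2}K_\nu(|z|),\qquad \mathrm{Re}\,(\bar w_H'/\bar w_H)\ge\nu .
\]
The Wronskian of these two solutions has modulus $|W|$. Evaluating it at $|s|=|z|=\sqrt q$, we find
\begin{equation}\label{bessel}
\N_j\le\frac{\pi^2e^{\pi(\alpha-b)}}{4\nu^2K_\nu(\sqrt q)^4}.
\end{equation}
If $q\le1$, restricting the integral in
\[
K_\nu(\sqrt q)=2^{\nu-1}q^{-\nu/2}\int_0^\infty t^{\nu-1}e^{-t-q/4t}\,dt
\]
to $1\le t\le2$ shows that $K_\nu(\sqrt q)\ge q^{-\nu/2}/C$, with an absolute constant $C$.

Put $\delta=e-m$ and $\om=m+\delta\xi$, with $0<\xi<1$. From Eq.~(\ref{param}), uniformly in $l$ and $\xi$,
\[
\nu=l+\tfrac12+O(\delta),\qquad b=mM+O(\delta),\qquad \alpha=M\Big[p-\frac{\om(e-\om)}p\Big]\le Mp,
\]
\[
q=M^2\sqrt{2m}\;\delta^{3/2}\sqrt\xi\,(1-\xi)\,[1+O(\delta)] .
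\]
Eq.~(\ref{bessel}) then gives $\N_j\le Cq^{2\nu}$. So $\N_0\le C\delta^{3/2}$ for the $s$-wave, and the sum of all the other $\N_j$ is $O(\delta^4)$. By dominated convergence it is enough to find $\N_0$ at fixed $\xi$. In this limit
\[
\alpha\to0,\qquad \beta\to-mM,\qquad \nu\to\tfrac12,\qquad q^{2\nu-1}\to1 .
\]

We match on the real axis at $s=z=\sqrt q$. Beyond this point the terms $z^2+2\beta z$ in $V$ have an absolute integral $O(\sqrt q)$ with respect to $y$. Without them, Eq.~(\ref{radial}) is solved by $s^{-1/2}$ times the Coulomb functions of order $\nu-\frac12$ and parameter $-\alpha$ \cite[Ch.~33]{dlmf}. Uniformly in our parameters, the outgoing solution has size $s^{-\nu}$ for $s\le1$ and $s^{-1/2}$ for $s\ge1$. The regular one is $O(s^\nu)$ and $O(s^{-1/2})$ in the same ranges. The Volterra equation for the ratio of $w_\infty$ to the outgoing solution thus has a bounded kernel, and the ratio is $1+O(\sqrt q)$, with derivative $O(\sqrt q)$. The same applies to $w_H$, with $z,\beta$ in place of $s,\alpha$.

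The behaviour of the Coulomb functions at the origin now gives, at the matching point,
\[
|w_\infty|\simeq\frac{q^{-1/4}}{C_0(0)},\qquad |w_H|\simeq\frac{q^{-1/4}}{C_0(mM)},\qquad \frac{w_\infty'}{w_\infty}\to-\frac12,\qquad \frac{w_H'}{w_H}\to\frac12 ,
\]
where $C_0(\eta)^2=2\pi\eta/(\exp(2\pi\eta)-1)$ is the Gamow factor and $C_0(0)=1$. Therefore
\[
\N_0=\frac4{|W|^2}\simeq\frac{8\pi mM\,q}{\exp(2\pi mM)-1}.
\]
Inserting this in Eq.~(\ref{lum}), and using
\[
\int_0^1\sqrt\xi\,(1-\xi)\,d\xi=\frac4{15},\qquad \int_0^1\sqrt\xi\,(1-\xi)^2\,d\xi=\frac{16}{105},
\]
we obtain Eqs.~(\ref{law}) and (\ref{drift}). This proves (E).

The quantity $e\Gamma-\mathcal L$ is the rate at which the fluxes would increase $M-Q$. It is positive for every $e>m$, in agreement with the conclusion of \cite{vanzo} that the hole moves away from extremality, but near threshold it is only of order $(e-m)^{7/2}$. We also note from Eq.~(\ref{gauss}) that the limiting radiation is in a mixed state, with Bose-Einstein statistics in each superradiant mode, although the surface gravity is zero.

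The scope of these results should be kept in mind. The background is fixed, so back reaction is not included. The filter in (C) must vanish near $m$ and near the $\om_n$, and in Eq.~(\ref{lum}) it is removed after the late time limit. We do not claim a faster than power approach at the thresholds themselves, where tails are to be expected. Finally, condition (i) is a theorem for smooth matter, whereas for an infinitely thin shell it remains an assumption.

\end{document}
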